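\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\title{The critical exponent of generalized trifference,\\ list decoding and list recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(n,m)$ be the maximum size of a ternary code of length $n$ in which any three codewords take three different values in at least $m$ coordinates. For $m=(\frac29-\eps)n$, the known bounds place $\log T(n,m)$ between the orders $\eps^2n$ and $\eps n$. We prove that the former is correct up to a factor $\log(1/\eps)$, and that $T(n,m)$ is polynomially bounded exactly when $m\ge\frac29n-O(\sqrt n)$. We obtain the same critical exponent $2$ for list decoding and list recovery, for every alphabet and every list size. Away from the threshold, we improve the upper bound on $T(n,\lambda n)$ exponentially for every $0<\lambda<\frac29$. We also show that Blinovsky's upper bound for list decoding is not tight for any alphabet, list size or positive radius below the threshold.
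\end{abstract}

\section{Introduction}

Three words $x,y,z\in\{0,1,2\}^n$ \emph{triffer} at position $i$ if $x_i,y_i,z_i$ are all different. The trifference problem asks how large a code can be if any three of its words triffer somewhere. Recent work of Han, Sun and Ge \cite{HSG}, Yuan and Zhu \cite{YZ}, and Bhandari and Khetan \cite{BK} has improved the classical lower bound of K\"orner and Marton \cite{KM}. By \cite{BK}, the answer is $\Omega(1.162579^n)$ and $O(n^{-1/2}(3/2)^n)$.

Our starting point is the version with a minimum distance. It goes back to Bassalygo, Burmester, Dyachkov and Kabatianski \cite{BBDK}, and was developed by Bishnoi, Kielak, Kov\'acs, Nagy, Somlai, Vizer and Zheng \cite{Gen}.

\begin{mydef}
A ternary code is \emph{$m$-trifferent} if any three distinct codewords triffer in at least $m$ positions. We write $T(n,m)$ for the maximum size of such a code of length $n$, and $R(\lambda)=\limsup_n\frac1n\log T(n,\lceil\lambda n\rceil)$. Logarithms are binary, and $H$ is the binary entropy function.
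\end{mydef}

There is a phase transition at $\lambda=\frac29$: the size is bounded above this value and exponential below it \cite{BBDK,Gen}. For $0<\lambda<\frac29$, the upper bound of \cite[Theorem 1.7]{Gen} reads
\begin{equation}\label{eq:EB}
R(\lambda)\le\log\tfrac32+\hat w-H(\hat w),\qquad\text{where }\hat w\in(0,\tfrac13)\text{ solves }\tfrac32\hat w(1-\hat w)^2=\lambda .
\end{equation}
At $\lambda=\frac29-\eps$ this has order $\eps$, whereas the random construction in \cite{Gen} has rate of order $\eps^2$. We determine the exponent.

\begin{thm}[Critical exponent]\label{thm:main}
There are absolute constants $c,K>0$ such that whenever $m=(\frac29-\eps)n\ge1$ and $\eps\ge n^{-1/2}$,
\[
c\,\eps^2n\le\log T(n,m)\le K\eps^2n\log(1/\eps).
\]
\end{thm}

The new part is the upper bound. When $\eps$ is a large constant multiple of $n^{-1/2}$, it is sharp including the logarithm. This gives the width of the transition.

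\begin{thm}[Critical window]\label{thm:window}
For $1\le m=m(n)\le n$, we have $T(n,m)\le n^{O(1)}$ if and only if $m\ge\frac29n-O(\sqrt n)$.
\end{thm}

Generalized trifference belongs to a larger family of problems with the same gap.

\begin{mydef}
Fix $q>\ell\ge1$ and $L\ge\ell$, and let $\Sigma=\mathbb Z_q$. A code $C\subseteq\Sigma^n$ is \emph{$(\rho,\ell,L)$-list-recoverable} if, for all $\ell$-element sets $Y_1,\dots,Y_n\subseteq\Sigma$, at most $L$ codewords $x$ satisfy $|\{i:x_i\notin Y_i\}|\le\rho n$. Let $R_{q,\ell,L}(\rho)$ be the upper limit of $\frac1n\log|C|$ for largest such codes.
\end{mydef}

The case $\ell=1$ is list decoding with list size $L$. The case $\ell=L$ is perfect $(L+1)$-hashing with relative distance $(L+1)\rho$, up to rounding. In particular, generalized trifference is $(q,\ell,L)=(3,2,2)$. Put $k=L+1$ and
\begin{equation}\label{eq:f}
f(a_1,\dots,a_k)=\frac1k\min_{|Y|=\ell}|\{j:a_j\notin Y\}| .
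\end{equation}
The rate vanishes at the threshold $\rho^*$, the mean of $f$ over $\Sigma^k$. This is due to Blinovsky \cite{B86,B05} for list decoding and to Resch, Yuan and Zhang \cite{RYZ} in general. At $\rho=\rho^*-\eps$, their upper and lower bounds again have orders $\eps$ and $\eps^2$.

\begin{thm}[Critical exponent for list recovery]\label{thm:LR}
For all $q>\ell\ge1$ and $L\ge\ell$ there are $c,K>0$ such that, for $0<\eps<\min(\rho^*,\frac12)$,
\[
c\,\eps^2\le R_{q,\ell,L}(\rho^*-\eps)\le K\eps^2\log(1/\eps).
\]
\end{thm}

Our method also works away from the threshold. For $\ell=1$, let $P_w$ be the distribution with mass $1-w$ on $0$ and $w/(q-1)$ on every other symbol. Let $g(w)$ be the mean of $f$ under $P_w^{\otimes k}$. For $0<\rho<\rho^*$, Blinovsky's bound \cite{B86,B05,RYZ} states that
\begin{equation}\label{eq:Blin}
R_{q,1,L}(\rho)\le\log q-H(\hat w)-\hat w\log(q-1),\qquad\text{where }\hat w\in(0,1-\tfrac1q)\text{ solves }g(\hat w)=\rho .
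\end{equation}

\begin{thm}[Improvement at every distance]\label{thm:strict}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Inequality \eqref{eq:EB} is strict for every $0<\lambda<\frac29$.
\item Inequality \eqref{eq:Blin} is strict for every $q\ge2$, $L\ge1$ and $0<\rho<\rho^*$.
\end{enumerate}
\end{thm}

For ordinary codes ($\ell=L=1$), results of this kind come from the linear programming method of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. Ashikhmin, Barg and Litsyn \cite{ABL} extended it to binary codes with $L=2$. Polyanskiy \cite{Pol} treated binary codes with odd $L$, improving \eqref{eq:Blin} at low rates. We regard these cases of Theorem \ref{thm:LR} as known. To our knowledge, \eqref{eq:Blin} had not been improved at any radius for binary codes with even $L\ge4$, or for $q\ge3$ and $L\ge2$. For \emph{linear} trifferent and hash codes, bounds via the Hamming distance appear in \cite{BDGP,DD}.

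The bounds \eqref{eq:EB} and \eqref{eq:Blin} make all words of a subcode correlated, and correlation $\eps$ costs rate of order $\eps$. Finding a single pair with correlation $\eps$ costs only $\eps^2\log(1/\eps)$. As in \cite{Pol}, we look for such a pair and complete it with typical codewords. We measure correlation in an inner product built from the symbol frequencies of the code itself, which avoids an error of order $\sqrt\eps$. For binary codes with even $L\ge4$ we use two pairs, and each must be correlated in several inner products at once. Lemma \ref{lem:many} provides such pairs.

Section \ref{sec:prelim} collects the tools. Trifferent codes are treated in Section \ref{sec:triff} and list recovery in Section \ref{sec:LR}. In Section \ref{sec:linear} we turn to linear codes and prove Theorem \ref{thm:window}. Section \ref{sec:concl} discusses what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

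Let $f:\Sigma^k\to[0,1]$ be symmetric, with $k\ge2$. We identify a symbol $a$ with the basis vector $e_a\in\RR^\Sigma$ and extend $f$ multilinearly. Norms of vectors are Euclidean. For a distribution $p$ on $\Sigma$ and words $x^1,\dots,x^k$, put
\[
F(p)=f(p,\dots,p),\qquad d_f(x^1,\dots,x^k)=\frac1n\sum_if(x^1_i,\dots,x^k_i).
\]

\begin{mydef}
A distribution $p$ is \emph{$\kappa$-exposed}, where $\kappa>0$, if $\min_ap(a)\ge\kappa$ and there is an affine function $\Lambda$ with $\Lambda(p)=F(p)$ and
\[
F(p')\le\Lambda(p')-\kappa\|p'-p\|^2\quad\text{for all distributions }p'.
\]
In that case, $S_p\subseteq\Sigma^n$ is the set of words whose empirical distribution $\tau$ has $\Lambda(\tau)\le F(p)$.
\end{mydef}

If $\Lambda$ is constant, then $S_p=\Sigma^n$. The \emph{marginals} $p_1,\dots,p_n$ of a code are the distributions of the coordinates of a uniformly random codeword. Given the marginals, we write $\sigma=\frac1n\sum_i\|p_i-p\|^2$ and
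\begin{align*}
D(x^1,\dots,x^j)&=\frac1n\sum_if(x^1_i,\dots,x^j_i,p_i,\dots,p_i),\\
B(x,y)&=\frac1n\sum_if(e_{x_i}-p_i,e_{y_i}-p_i,p_i,\dots,p_i)=D(x,y)-D(x)-D(y)+D(\emptyset).
\end{align*}
For a code inside $S_p$ we have $\frac1n\sum_i\Lambda(p_i)\le F(p)$, and hence
\begin{equation}\label{eq:gap}
D(\emptyset)\le F(p)-\kappa\sigma .
\end{equation}

All properties of codes considered here are invariant under translation. We use the usual averaging argument (cf.\ \cite[Lemma 2.5]{Gen}): for $C,S\subseteq\Sigma^n$, some translate $C+v$ satisfies
\begin{equation}\label{eq:avg}
|(C+v)\cap S|\ge|C||S|/q^n .
\end{equation}

Call a code \emph{$\eta$-regular} if, for all functions $\phi_1,\dots,\phi_n:\Sigma\to[0,1]$, the quantity $\frac1n\sum_i\phi_i(x_i)$ is within $\eta$ of its mean for all but an $\eta$-fraction of the codewords. The following is the pinning lemma of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}.

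\begin{lem}\label{lem:pin}
Every nonempty code $C$ has an $\eta$-regular subcode of size at least $c(\eta,q)|C|$, where $c(\eta,q)>0$.
\end{lem}
\begin{proof}
Let $X$ be uniform in $C$, let $t=\lceil\eta^{-6}\ln q\rceil$, and measure information in nats. For any indices, the chain rule gives $\sum_{r\le t}I(X_j;X_{i_r}\mid X_{i_1},\dots,X_{i_{r-1}})\le\ln q$. Averaging over independent uniform indices, we find a set $J$ with $|J|<t$ and $n^{-2}\sum_{i,j}I(X_i;X_j\mid X_J)\le\eta^6$. By Markov's inequality, some value of $X_J$ of probability at least $q^{-t}/2$ makes this average at most $2\eta^6$. Pass to the corresponding subcode. Pinsker's and Jensen's inequalities bound the variance of $\frac1n\sum_i\phi_i(X_i)$ by $\eta^3$, and Chebyshev's inequality finishes the proof.
\end{proof}

Next, let $v(x)\in\RR^d$ be unit vectors indexed by a set of size $N$, and let $x,y$ be independent uniform indices. Let $d^{-1/2}\le\gamma\le\frac16$ and $t=\lceil25\gamma^2d\rceil$, so that $t\le26\gamma^2d\le d$. For arbitrary further vectors $W(x)$, we have the following form of Welch's inequality \cite{Wel}:
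\begin{equation}\label{eq:welch}
\ee\big[\langle v(x),v(y)\rangle^{2t}\langle W(x),W(y)\rangle\big]\ge(2\gamma)^{2t}\,\ee\langle W(x),W(y)\rangle .
\end{equation}
Indeed, the unit vectors $V(x)=v(x)^{\otimes t}$ lie in a space of dimension $\binom{d+t-1}{t}\le(2ed/t)^t\le(2\gamma)^{-2t}$. The left side is the sum of the squared Frobenius norms of the matrices $\ee[W_h(x)V(x)V(x)^{\mathsf T}]$, where $h$ runs over the coordinates of $W$. These matrices have traces $\ee W_h(x)$, so Cauchy--Schwarz gives \eqref{eq:welch}.

The next lemma is a crude form of the classical bounds on spherical codes \cite{Sid,KL}.

\begin{lem}\label{lem:one}
Let $d^{-1/2}\le\gamma\le\frac16$. If $N$ unit vectors in $\RR^d$ have pairwise inner products at most $\gamma$, then $\log N\le53\gamma^2d\log(1/\gamma)$.
\end{lem}
\begin{proof}
Put $u=\langle v(x),v(y)\rangle$. Since $\ee u^{2t+1}=\|\ee v(x)^{\otimes(2t+1)}\|^2\ge0$, the positive values of $u$ contribute at least half of $\ee|u|^{2t+1}$. By \eqref{eq:welch} and Jensen's inequality,
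\[
(2\gamma)^{2t+1}\le\ee|u|^{2t+1}\le2(\gamma^{2t+1}+1/N).
\]
Thus $N\le\gamma^{-(2t+1)}$.
\end{proof}

We also need a simultaneous version.

\begin{lem}\label{lem:many}
Fix $r\ge1$ and $0<\gamma\le\frac16$, and let $d$ be sufficiently large. Let $v_1,\dots,v_r$ map a set of size $N$ to $\RR^d$, where $\log N\ge104r^2\gamma^2d\log(1/\gamma)$. Then there are $x\ne y$ with
\[
\langle v_j(x),v_j(y)\rangle\ge\gamma\|v_j(x)\|\|v_j(y)\|\qquad\text{for all }j=1,\dots,r.
\]
\end{lem}
\begin{proof}
We may assume that all vectors are unit vectors, replacing zero vectors arbitrarily. Put $u_j=\langle v_j(x),v_j(y)\rangle$ and $M(a)=\ee\prod_j|u_j|^{a_j}$ for $a\in\mathbb Z_{\ge0}^r$. Every monomial in the $u_j$ is an inner product of tensor products, so it has nonnegative mean. We will reweight the pairs so that each $|u_j|$ becomes almost constant.

By H\"older's inequality, $M$ is log-convex in each variable. Suppose that all entries of $a$ are even and at least $2t$. Then \eqref{eq:welch} and log-convexity, applied one variable at a time, give
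\[
M(a)\ge(2\gamma)^{a_1+\dots+a_r},\qquad 2\gamma\le\mu_j(a):=\frac{M(a+e_j)}{M(a)}\le1 .
\]
Choose $a=2r(b_1,\dots,b_r)$ with the $b_j$ independent and uniform in $\{t,\dots,2t-1\}$. The quantity $\ln\mu_j(a+2re_j)-\ln\mu_j(a)$ is nonnegative, and by telescoping its mean is at most $\ln(1/\gamma)/t$. So we can fix $a$ for which all $r$ of these quantities are $o(1)$ as $d\to\infty$.

Let $\nu$ be the probability measure on pairs with density $\prod_ju_j^{a_j}/M(a)$, and put $X_j=u_j/\mu_j(a)$. Then
\[
\ee_\nu|X_j|=1,\qquad\ee_\nu|X_j|^{2r}\le\big(\mu_j(a+2re_j)/\mu_j(a)\big)^{2r}=1+o(1).
\]
Hence each $|X_j|$ has variance $o(1)$. The event $E$ that $\big||X_j|-1\big|\le4^{-r}$ for all $j$ therefore has measure $1-o(1)$.

Let $\Pi=\prod_j(1+X_j)$. Expanding the product gives $\ee_\nu\Pi\ge1$. H\"older's inequality gives $\ee_\nu\Pi^2\le9^r$, so the complement of $E$ contributes $o(1)$ to $\ee_\nu\Pi$. On $E$ we have $|\Pi|\le3^r$, and even $|\Pi|\le\frac14$ if some $X_j$ is negative. Thus, with $\nu$-probability at least $3^{-r}/2$, the event $E$ holds and all $X_j$ are positive. In that case $u_j\ge\frac34\cdot2\gamma>\gamma$ for all $j$. Finally,
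\[
\nu(x=y)=\frac1{NM(a)}\le\frac{(2\gamma)^{-4r^2t}}{N}\le2^{-4r^2t}<\frac{3^{-r}}2 .\qedhere
\]
\end{proof}

\section{Proof of the bounds for trifferent codes}\label{sec:triff}

We first work with an arbitrary symmetric $f:\Sigma^k\to[0,1]$ and a $\kappa$-exposed distribution $p$. Implicit constants depend on $q,k,\kappa$. We assume $n^{-1/2}\le\eps\le\frac12$. Since every code has at most $q^n$ words, in the proofs we may take $\eps$ smaller than any given constant.

\begin{lem}\label{lem:pair}
Let $p_1,\dots,p_n$ be distributions with $\sigma=O(\eps)$. If $A\subseteq\Sigma^n$ satisfies $B(x,y)\ge-O(\eps)$ for all distinct $x,y\in A$, then $\log|A|=O(\eps^2n\log(1/\eps))$.
\end{lem}
\begin{proof}
Let $Z\subseteq\RR^\Sigma$ be the space of vectors with sum zero. As $p$ is an interior point of the simplex, $\Lambda$ is tangent to $F$ at $p$. Comparing second-order terms gives $\binom k2f(\xi,\xi,p,\dots,p)\le-\kappa\|\xi\|^2$ for $\xi\in Z$.

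Call $i$ \emph{good} if $\|p_i-p\|\le c_1$, where $c_1\le\kappa/2$ is a small constant. For good $i$, the form
\[
\langle\xi,\xi'\rangle_i=-f(\xi,\xi',p_i,\dots,p_i)
\]
is an inner product on $Z$, with $\langle\xi,\xi\rangle_i\ge\kappa k^{-2}\|\xi\|^2$. At most $\sigma n/c_1^2=O(\eps n)$ coordinates are not good.

In the orthogonal sum of these inner product spaces, put $v(x)=n^{-1/2}(e_{x_i}-p_i)_{i\text{ good}}$. For good $i$ we have $\|e_{x_i}-p_i\|\ge\kappa/2$, so $\|v(x)\|$ is bounded below by a positive constant. For distinct $x,y\in A$,
\[
\langle v(x),v(y)\rangle\le-B(x,y)+O(\eps)\le O(\eps).
\]
Normalize, and apply Lemma \ref{lem:one} with $d=qn$ and $\gamma$ a large constant multiple of $\eps$.
\end{proof}

\begin{prop}\label{prop:avg}
If $C\subseteq S_p$ and $d_f\ge F(p)-\eps$ on all $k$-tuples of distinct codewords, then $\log|C|=O(\eps^2n\log(1/\eps))$.
\end{prop}
\begin{proof}
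We may assume $|C|\ge k^2/\eps$. Use the marginals of $C$. Then $D(x^1,\dots,x^j)$ is the mean of $d_f$ when the remaining arguments are independent uniform codewords. If $x^1,\dots,x^j\in C$ are distinct, a repetition has probability at most $\eps$, so
\[
D(x^1,\dots,x^j)\ge F(p)-2\eps .
\]
For $j=0$, this and \eqref{eq:gap} give $\sigma\le2\eps/\kappa$. For $j=1$, the function $D(x)-F(p)+2\eps$ is nonnegative on $C$, with mean at most $2\eps$. Hence the set $A$ of codewords with $D(x)\le F(p)+2\eps$ contains at least half of $C$. For distinct $x,y\in A$ we get
\[
B(x,y)=D(x,y)-D(x)-D(y)+D(\emptyset)\ge-8\eps,
\]
and Lemma \ref{lem:pair} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:strict}(i)]
Let $f$ indicate that three ternary symbols are all different, so $F(p)=6p(0)p(1)p(2)$. For $0<w\le\frac13$, let $p=(\frac{1-w}2,\frac{1-w}2,w)$ and $\psi(w)=F(p)=\frac32w(1-w)^2$. For another distribution $p'$, write $s=p'(2)$ and $\delta=p'(0)-p'(1)$, and put $\Lambda(p')=\psi(w)+\psi'(w)(s-w)$. Then
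\[
\Lambda(p')-F(p')=\tfrac32(2-2w-s)(s-w)^2+\tfrac32s\delta^2\ge\tfrac14(s-w)^2+\tfrac{w^2}{16}\delta^2 .
\]
For the inequality, use $2-2w-s\ge\frac13$ and distinguish $s\ge w/2$ from $s<w/2$. Since $\|p'-p\|^2=\frac32(s-w)^2+\frac12\delta^2$, the distribution $p$ is $\frac{w^2}8$-exposed.

For $w=\frac13$, the function $\Lambda$ is the constant $\frac29$. Proposition \ref{prop:avg} then gives the upper bound in Theorem \ref{thm:main}. For the lower bound, \cite[Theorem 3.1]{Gen} and Pinsker's inequality give $T(n,m)\ge\frac{2\sqrt2}3e^{\eps^2n}-1$, and trivially $T(n,m)\ge3$.

Now fix $0<\lambda<\frac29$ and take $w=\hat w+\theta$ with $\theta>0$ small. Then $\eps=\psi(w)-\lambda$ is positive and $O(\theta)$. As $\psi'(w)\ge0$, the set $S_p$ contains all words with exactly $\lfloor wn\rfloor$ entries equal to $2$. By \eqref{eq:avg} and Proposition \ref{prop:avg} with $\kappa=\hat w^2/8$,
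\[
R(\lambda)\le\log\tfrac32+w-H(w)+O_\lambda(\theta^2\log(1/\theta)).
\]
The derivative of $w-H(w)$ is negative at $\hat w<\frac13$. For small $\theta$, this bound is therefore strictly smaller than \eqref{eq:EB}.
\end{proof}

\section{Proof of the bounds for list recovery}\label{sec:LR}

From now on $k=L+1$ and $f$ is given by \eqref{eq:f}. Define
\[
\rad(x^1,\dots,x^k)=\min_{Y_1,\dots,Y_n}\max_j\frac1n|\{i:x^j_i\notin Y_i\}|,
\]
where the lists $Y_i$ have size $\ell$. A code is $(\rho,\ell,L)$-list-recoverable exactly when $\rad>\rho$ on all $k$-tuples of distinct codewords. Since $\rad\ge d_f$, this is a weaker hypothesis than the one in Proposition \ref{prop:avg}.

Following \cite{ABP,RYZ2}, we express the radius through weighted averages. For a probability vector $\omega$ on $[k]=\{1,\dots,k\}$ and a column $a\in\Sigma^k$, put
\[
f_\omega(a)=\min_{|Y|=\ell}\omega(\{j:a_j\notin Y\}).
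\]
Define $F_\omega,d_\omega,D_\omega$ from $f_\omega$ as before. The uniform weight gives $f$. Call $\omega$ \emph{tight} if, for every column, every list that is optimal for the uniform weight is also optimal for $\omega$.

A column is a \emph{tie} if its $\ell$-th and $(\ell+1)$-st largest symbol multiplicities are equal and positive. Ties exist unless $q=2$ and $k$ is odd. Indeed, take multiplicities $(k-\ell,1,\dots,1)$ if $\ell\ge2$, and $(\lfloor k/2\rfloor,\lfloor k/2\rfloor,k\bmod2)$ if $\ell=1$.

\begin{lem}\label{lem:weights}
There is a finite set $\Omega$ of weights, independent of $n$ and containing the uniform weight, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\rad\le\max_{\omega\in\Omega}d_\omega+O(n^{-1/2})$.
\item $F_\omega\le F$. If $\omega\in\Omega$ is not tight, then $F_\omega(p)\le F(p)-c(\min p)^k$ for a constant $c>0$.
\item If ties exist, then only the uniform weight is tight.
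\end{enumerate}
\end{lem}
\begin{proof}
The hyperplanes $\omega(A)=\omega(A')$, for distinct $A,A'\subseteq[k]$, cut the simplex into polytopes on which every $f_\omega(a)$ is linear in $\omega$. Let $\Omega$ consist of their vertices and the uniform weight. By the minimax theorem, there are random lists for which each $x^j$ misses an expected fraction at most $\max_\omega d_\omega=\max_{\omega\in\Omega}d_\omega$. The expectations do not change if we make the lists independent. Hoeffding's inequality then gives (i).

For (ii), draw a column $a$ from $p^{\otimes k}$ and choose $Y$ uniformly among the lists optimal for the uniform weight. By symmetry, each $a_j$ lies outside $Y$ with probability $F(p)$. So $F(p)-F_\omega(p)$ is the mean of the nonnegative quantity $\omega(\{j:a_j\notin Y\})-f_\omega(a)$. This vanishes identically only if $\omega$ is tight.

For (iii), take a tie whose two tied symbols have multiplicity $h$. They can be placed on any disjoint $h$-sets $A,A'\subseteq[k]$, and tightness forces $\omega(A)=\omega(A')$. Exchanging $j\in A$ with $j'\in A'$ gives $\omega_j=\omega_{j'}$.
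\end{proof}

We have $f_\omega(a)=1-G(\sum_j\omega_je_{a_j})$, where $G$ is the sum of the $\ell$ largest entries. Convexity of $G$ gives, for symbols $a\ne b$ and $z\in\Sigma^{k-2}$,
\begin{equation}\label{eq:swap}
f_\omega(a,a,z)+f_\omega(b,b,z)\le f_\omega(a,b,z)+f_\omega(b,a,z).
\end{equation}
The same holds in any other two arguments. For the uniform weight, \eqref{eq:swap} is strict for some $z$. To see this, let $(a,b,z)$ be a tie between $a$ and $b$. If there are no ties, let it contain $a$ exactly $(k+1)/2$ times.

The next lemma is a strict form of concavity properties found in \cite{B05,RYZ}.

\begin{lem}\label{lem:exposed}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The uniform distribution is $\kappa$-exposed for some $\kappa>0$, with $\Lambda=\rho^*$.
\item Let $\ell=1$ and $w^*=1-\frac1q$. Then $g$ is strictly increasing on $[0,w^*]$. For each $w_0>0$ there is $\kappa>0$ such that $P_w$ is $\kappa$-exposed for all $w\in[w_0,w^*]$, with $\Lambda(p')=g(w)+g'(w)(1-p'(0)-w)$.
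\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $F$ is symmetric in the symbols, and by \eqref{eq:swap} it is concave in every direction $e_a-e_b$. Hence it is Schur-concave. Suppose that $p$ is constant on a set $\Gamma\subseteq\Sigma$ and that $p'$ agrees with $p$ outside $\Gamma$. Then $F(p')\le F(p+\theta(p'-p))$ for $0\le\theta\le1$.

On sum-zero vectors supported in $\Gamma$, symmetry shows that the gradient of $F$ at $p$ vanishes and that the Hessian is a multiple of the identity. If $\min p>0$, the multiple is negative, by the strict case of \eqref{eq:swap}. Taking $\theta=0$, or a small fixed $\theta>0$, we obtain
\begin{equation}\label{eq:balance}
F(p')\le F(p)-c\|p'-p\|^2 .
\end{equation}
Here $c=0$ is always valid, and $c$ can be taken to be a positive constant when $\min p$ is bounded away from zero. The case $\Gamma=\Sigma$ is (i).

For (ii), we first show that $g''<0$ on $(0,w^*]$. Let $\xi=\frac{d}{dw}P_w$, so $\xi_0=-1$ and $\xi_a=\frac1{q-1}$ otherwise. Draw $z$ from $P_w^{\otimes(k-2)}$. Let $U$ be the set of symbols of maximum multiplicity in $z$, and $U'$ the set of symbols of multiplicity one less. Appending $a$ and $b$ to $z$ raises the maximum multiplicity by
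\[
1_U(a)+1_U(b)-1_U(a)1_U(b)+1_{a=b}1_{U\cup U'}(a).
\]
As $\xi$ has sum zero,
\[
g''(w)=(k-1)\,\ee\Big[Q-\sum_{a\in U'}\xi_a^2\Big],\qquad\text{where }Q=\sum_{a,b\in U,\ a\ne b}\xi_a\xi_b .
\]
Condition on the multiset of multiplicities, which fixes $h=|U|$. Then $Q$ depends only on whether $0\in U$. It is nonpositive if $0\in U$ and nonnegative otherwise. If $U$ were a uniform $h$-set, the mean of $Q$ would be $-\frac{h(h-1)}{q(q-1)}\|\xi\|^2$. Since $0$ is a most likely symbol, $0\in U$ has conditional probability at least $h/q$, so the true mean is no larger. With positive probability $h\ge2$ or $U'\ne\emptyset$. Hence $g''(w)<0$.

By (i), $g'(w^*)=0$, so $g$ is strictly increasing on $[0,w^*]$. By Taylor's formula and compactness,
\[
g(w)+g'(w)(s-w)-g(s)\ge c(s-w)^2
\]
for $w\in[w_0,w^*]$ and $s\in[0,w^*]$. This extends to $s\in[w^*,1]$ with a smaller $c$, because $g'(w)\ge0$ and $g(s)\le g(w^*)-c(s-w^*)^2$ by (i). Thus, with $s=1-p'(0)$,
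\[
\Lambda(p')-F(p')\ge c(s-w)^2+\big(F(P_s)-F(p')\big).
\]
Apply \eqref{eq:balance} with $\Gamma=\Sigma\setminus\{0\}$. The last term is always nonnegative, and it is at least $c\|p'-P_s\|^2$ when $|s-w|$ is below a small constant. In both cases the right side is at least $\kappa\|p'-P_w\|^2$.
\end{proof}

We can now replace $d_f$ by the radius in Proposition \ref{prop:avg}.

\begin{prop}\label{prop:rad}
Let $p$ be $\kappa$-exposed, fix $0<\eps\le\frac12$, and let $n$ be sufficiently large. If $C\subseteq S_p$ is $(F(p)-\eps,\ell,L)$-list-recoverable, then $\log|C|\le K\eps^2n\log(1/\eps)$, where $K=K(q,\ell,L,\kappa)$.
\end{prop}
\begin{proof}
Again we may assume that $\eps$ is small. By Lemma \ref{lem:weights}, any $k$ distinct codewords have $\max_{\omega\in\Omega}d_\omega\ge F(p)-2\eps$. Also, $F_\omega(p)\le F(p)-c_0$ for all non-tight $\omega\in\Omega$, with a constant $c_0>0$.

Let $C'\subseteq C$ be any $\eta$-regular subcode with $|C'|\ge2k$ and $\eta\le1/(4|\Omega|)$, and use its marginals. Let $\mathbf x=(x^1,\dots,x^j)$ consist of distinct words of $C'$. By regularity, we can extend $\mathbf x$ to $k$ distinct words, one at a time, changing each $D_\omega$ by at most $\eta$ per step. Therefore
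\begin{equation}\label{eq:complete}
\max_{\omega\in\Omega}D_\omega(\mathbf x)\ge F(p)-2\eps-k\eta .
\end{equation}
For $j=0$, together with $D_\omega(\emptyset)\le D(\emptyset)$ and \eqref{eq:gap}, this gives
\begin{equation}\label{eq:sigma}
\sigma\le(2\eps+k\eta)/\kappa .
\end{equation}
For $j\le k-2$, put
\[
B^{\mathbf x}_\omega(x,y)=\frac1n\sum_if_\omega(x^1_i,\dots,x^j_i,e_{x_i}-p_i,e_{y_i}-p_i,p_i,\dots,p_i).
\]
Expand this, and apply regularity to the two terms that depend on only one of $x,y$. We obtain a set $A_{\mathbf x}$, containing at least half of $C'$, such that
\begin{equation}\label{eq:step}
D_\omega(\mathbf x,x,y)\le D_\omega(\mathbf x)+B^{\mathbf x}_\omega(x,y)+2\eta\qquad(x,y\in A_{\mathbf x},\ \omega\in\Omega).
\end{equation}

\medskip\noindent\emph{Case 1: $q\ge3$ or $k$ is even.}
Put $\delta=c_0/(2q^2)$. Call a pair of words \emph{skew} if their joint empirical distribution differs from $p\otimes p$ by more than $\delta$ in some entry. We claim that for some constant $t$, no $t$ codewords are pairwise skew.

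Otherwise, fix a small constant $\eta\ge\eps$. If $t$ is large, Lemma \ref{lem:pin} gives an $\eta$-regular set of at least $2k$ pairwise skew codewords. Applying regularity first to $x$ and then to $y$, we find distinct words in this set whose joint distribution is entrywise within $2\eta$ of $\frac1n\sum_ip_i\otimes p_i$. The latter is within $2\sqrt\sigma$ of $p\otimes p$. By \eqref{eq:sigma}, $2\eta+2\sqrt\sigma\le\delta$ for small $\eta$, a contradiction.

By the Erd\H os--Szekeres bound on Ramsey numbers, $C$ has a subcode of size $\lfloor|C|^{1/t}\rfloor$ without skew pairs. Let $C'$ be an $\eps$-regular subcode of it, given by Lemma \ref{lem:pin}. We may assume $|C'|\ge2k$, so $\sigma=O(\eps)$. For distinct $x,y\in A_\emptyset$ and non-uniform $\omega\in\Omega$, Lemma \ref{lem:weights}(iii) gives
\[
D_\omega(x,y)\le F_\omega(p)+q^2\delta+O(\sqrt\eps)<F(p)-(k+2)\eps .
\]
So the maximum in \eqref{eq:complete} is attained by the uniform weight. Now \eqref{eq:step} and \eqref{eq:gap} give $B(x,y)\ge-(k+4)\eps$. Lemma \ref{lem:pair} bounds $\log|A_\emptyset|$, and $\log|C|\le t\log|A_\emptyset|+O_\eps(1)$.

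\medskip\noindent\emph{Case 2: $q=2$ and $k=2h+1\ge5$.}
Suppose that $\log|C|>K\eps^2n\log(1/\eps)$. Let $C'$ be an $\eps$-regular subcode from Lemma \ref{lem:pin}, and put $w_i=p_i(1)$. By \eqref{eq:sigma}, at least half of the coordinates are \emph{good}, meaning here that $\kappa/2\le w_i\le1-\kappa/2$. We have
\[
B^{\mathbf x}_\omega(x,y)=-\frac1n\sum_i\alpha^{\mathbf x}_{\omega,i}(x_i-w_i)(y_i-w_i),
\]
where $\alpha^{\mathbf x}_{\omega,i}\ge0$ by \eqref{eq:swap}. Thus $-B^{\mathbf x}_\omega(x,y)$ is the inner product of the images of $x$ and $y$ under the map $x\mapsto\big((\alpha^{\mathbf x}_{\omega,i}/n)^{1/2}(x_i-w_i)\big)_i$.

Let $\gamma=K_1\eps$, where $K_1$ is a large constant and $K$ is large in terms of $K_1$. Apply Lemma \ref{lem:many} to these $|\Omega|$ maps twice. First take $\mathbf x=\emptyset$ and choose $x^1,x^2\in A_\emptyset$. Then take $\mathbf x=(x^1,x^2)$ and choose $x^3,x^4\in A_{\mathbf x}\setminus\{x^1,x^2\}$. In both steps, $B^{\mathbf x}_\omega\le0$ on the chosen pair for every $\omega$. So for non-tight $\omega$, \eqref{eq:step} gives
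\[
D_\omega(x^1,\dots,x^4)\le F(p)-c_0+O(\sqrt\eps).
\]

Let $\omega$ be tight. We claim that in one of the two steps, $\alpha^{\mathbf x}_{\omega,i}$ is at least a positive constant on all good coordinates. Identify a column with its support $A\subseteq[k]$, so that $f_\omega(A)=\min(\omega(A),1-\omega(A))$. For $j,j'\notin A$, put
\[
\Delta_{jj'}(A)=f_\omega(A\cup\{j\})+f_\omega(A\cup\{j'\})-f_\omega(A)-f_\omega(A\cup\{j,j'\})\ge0 .
\]
In the first step, the coefficient is the mean of $\Delta_{12}(A)$ when each of $3,\dots,k$ lies in $A$ independently with probability $w_i$. So the claim holds unless $\Delta_{12}$ vanishes identically. Assume that it does.

By tightness, the majority symbol is always optimal, so $\Delta_{12}(A)=1-2\omega(A)$ when $|A|=h$. Thus all $h$-subsets of $\{3,\dots,k\}$ have weight $\frac12$. As $h<k-2$, we get
\[
\omega_3=\dots=\omega_k=\omega_1+\omega_2=\tfrac1{2h}.
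\]
Hence $\Delta_{34}(A)>0$ whenever $\frac12-\frac1h<\omega(A)<\frac12$. In the second step, $A\cap\{1,2\}$ is prescribed by $(x^1_i,x^2_i)$, and $A\cap\{5,\dots,k\}$ is random. If the prescribed part has weight zero, we reach the interval by adding $h-1$ of the $2h-3$ remaining indices. Otherwise we reach it by adding $h-2$ of them. On good coordinates, both events have probability bounded below. This proves the claim.

In the step given by the claim, the vectors have norms bounded below. So for tight $\omega$,
\[
D_\omega(x^1,\dots,x^4)\le F(p)+4\eps-c\gamma,
\]
with $c>0$ independent of $K_1$. For large $K_1$ and small $\eps$, our two estimates contradict \eqref{eq:complete}.

\medskip\noindent\emph{Case 3: $q=2$ and $k=3$.}
Let $r=\lfloor(F(p)-\eps)n\rfloor$. Three binary words with pairwise distances at most $2r$ lie in a ball of radius $r$. Indeed, let $n_1\ge n_2\ge n_3$ be their distances from the coordinatewise majority, so $n_1+n_2\le2r$. If $n_1>r$, move the centre $n_1-r$ steps towards the first word.

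The graph joining codewords at distance at most $2r$ is therefore triangle-free, and has an independent set of size $\lfloor\sqrt{|C|}\rfloor$. For both $k=2$ and $k=3$ we have $F(p)=p(0)p(1)$. So Proposition \ref{prop:avg}, with $k=2$ and $2\eps$ in place of $\eps$, applies to this set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:LR} and \ref{thm:strict}(ii)]
The upper bound in Theorem \ref{thm:LR} follows from Lemma \ref{lem:exposed}(i) and Proposition \ref{prop:rad}. For the lower bound, take $N=\lfloor e^{\eps^2n/L}\rfloor$ independent uniform words. By Hoeffding's inequality, a given $k$-tuple has $d_f\le\rho^*-\eps$ with probability at most $e^{-2\eps^2n}$. The expected number of such tuples and of repeated words is $o(N)$. Delete one word from each, and recall that $\rad\ge d_f$.

For Theorem \ref{thm:strict}(ii), take $w=\hat w+\theta$ with $\theta>0$ small, and put $\eps=g(w)-\rho=O(\theta)$. By Lemma \ref{lem:exposed}(ii), $\eps>0$ and $S_{P_w}$ contains all words of weight $\lfloor wn\rfloor$. By \eqref{eq:avg} and Proposition \ref{prop:rad},
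\[
R_{q,1,L}(\rho)\le\log q-H(w)-w\log(q-1)+O(\theta^2\log(1/\theta)),
\]
with an implicit constant independent of $\theta$. The main term has negative derivative at $\hat w$, so a small $\theta$ gives a strict improvement.
\end{proof}

\section{The linear version}\label{sec:linear}

Near the threshold, linear $m$-trifferent codes are essentially the same as codes of small bias. For a nonzero linear code $C\subseteq\F_3^n$, let $\beta(C)=\max_{0\ne c\in C}|\wt(c)-\frac23n|$, where $\wt$ is the Hamming weight.

\begin{prop}\label{prop:bias}
Let $m=\frac29n-s\ge1$ with $s\ge0$. If $\beta(C)\le\frac35s$, then $C$ is $m$-trifferent. Conversely, if $C$ is $m$-trifferent, then $\beta(C)\le3s+\frac{4n}{3|C|}$.
\end{prop}
\begin{proof}
Checking one coordinate shows that the number of positions where $x,y,z$ triffer is
\begin{equation}\label{eq:V}
V(x,y,z)=\tfrac13\big(\wt(x-y)+\wt(y-z)+\wt(z-x)\big)-\tfrac23\wt(x+y+z).
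\end{equation}
For distinct codewords this is at least $\frac29n-\frac53\beta(C)$.

For the converse, fix $0\ne c\in C$ and let $z$ be uniform in $C$. Then
\[
m\big(1-\tfrac2{|C|}\big)\le\ee V(0,c,z)=\tfrac13\wt(c),\qquad
m\big(1-\tfrac3{|C|}\big)\le\ee V(0,z,c-z)\le\tfrac23n-\tfrac23\wt(c).
\]
Rearranging gives the claim.
\end{proof}

\begin{thm}\label{thm:bch}
If $t\ge1$ is an integer and $1\le m\le\frac29n-12t\sqrt n$, then there is a linear $m$-trifferent code of length $n$ and size at least $n^{t/2}$.
\end{thm}
\begin{proof}
We juxtapose dual BCH codes. Let $\zeta=e^{2\pi i/3}$. Weil's bound \cite[Theorem 5.38]{LN} states that
\[
\Big|\sum_{z\in\F_{3^r}}\zeta^{\mathrm{Tr}\,P(z)}\Big|\le(\deg P-1)3^{r/2}
\]
for every polynomial $P$ over $\F_{3^r}$ of positive degree prime to $3$.

Let $r_0$ be least with $3^{r_0}\ge\sqrt n$. Using the ternary expansion of $n$, split the coordinates into blocks of lengths $3^r$ with $r\ge r_0$, at most two of each length, and fewer than $3\sqrt n$ leftover coordinates. For each $r$, consider the polynomials over $\F_{3^r}$ whose exponents are among the first $t$ positive integers prime to $3$. They have degree at most $3t/2$. Embed the message space $\F_3^{tr_0}$ linearly into this space. Encode a message by the values of $\mathrm{Tr}\,P$ on each block and by zeros on the leftover coordinates.

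For the word $c$ of a nonzero message,
\[
\big|\wt(c)-\tfrac23n\big|\le\tfrac23\Big|\sum_i\zeta^{c_i}\Big|\le\tfrac23\Big(\frac{3t\sqrt n}{1-3^{-1/2}}+3\sqrt n\Big)\le7t\sqrt n .
\]
In particular $c\ne0$, so the code has $3^{tr_0}\ge n^{t/2}$ words. It is $m$-trifferent by Proposition \ref{prop:bias}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
If $m\ge\frac29n-O(\sqrt n)$, then Theorem \ref{thm:main} and monotonicity in $m$ give $\log T(n,m)=O(\log n)$. If $(\frac29n-m)/\sqrt n$ is unbounded above, then so is $\log T(n,m)/\log n$, by Theorem \ref{thm:bch}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{The logarithmic factor}
For fixed $\eps$ and $n\to\infty$, we have not decided whether the factor $\log(1/\eps)$ is needed. By Proposition \ref{prop:bias}, a bound $R(\frac29-\eps)=O(\eps^2)$ would imply that ternary linear codes with $\beta(C)\le\eps n$ have rate $O(\eps^2)$. For these codes, it would close the classical gap between the Gilbert--Varshamov and linear programming bounds, up to a constant factor.

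\subsection{The lower bound}
The random construction of \cite{Gen} is not optimal for any $0<\lambda<\frac29$ either. Following K\"orner and Marton \cite{KM}, build each word from independent uniform words of the $[4,2,3]_3$ tetracode. By \eqref{eq:V}, the number of positions of a block where three such words triffer has generating function $(25+48u+8u^3)/81$. For $0<u<1$,
\[
\Big(\frac{7+2u}9\Big)^4-\frac{25+48u+8u^3}{81}=\frac{8(1-u)^3(47-2u)}{9^4}>0 .
\]
So the Chernoff exponent in the alteration argument is strictly larger than for independent symbols.

\subsection{The classical trifference problem}
We have not optimized the gain in Theorem \ref{thm:strict}. Our constants deteriorate as $\lambda\to0$, because the exposed distribution approaches the boundary of the simplex. The argument therefore gives no new bound on $T(n,1)$.

\end{document}
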